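\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Resonance-free strip outside non-smooth convex obstacles]{A resonance-free strip outside many non-smooth convex obstacles in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Dirichlet Laplacian outside finitely many uniformly convex planar obstacles, far apart and with no three aligned, has a resonance-free strip at high frequency, and that its cut-off resolvent satisfies the non-trapping bound up to a logarithm. No regularity of the obstacles is assumed: corners may be dense in the boundary, and may lie on trapped rays.
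\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be the complement of a compact obstacle, and let $\Delta_D$ be the Dirichlet Laplacian in $\Omega$. We study the resolvent
\[
R(k)=(-\Delta_D-k^2)^{-1},\qquad \im k>0 .
\]
For a cut-off $\zeta\in C_c^\infty$, the operator $\zeta R(k)\zeta$ continues meromorphically across the positive real axis, and its poles are the \emph{resonances}, see \cite{DZ19}. Their distance to the real axis and the size of $\zeta R(k)\zeta$ for large $k$ govern the local decay of the wave and Schr\"odinger flows.

Outside a star-shaped obstacle, the multiplier method of \cite{ML68} gives the non-trapping bound
\begin{equation}\label{eq:nt}
k\Vert \zeta R(k)\zeta\Vert_{L^2\to L^2}+\Vert \zeta R(k)\zeta\Vert_{L^2\to H^1}\leq C,\qquad k\geq1,
\end{equation}
which holds for Lipschitz boundaries as well \cite{CM08}. For smooth obstacles with trapped rays, the resolvent grows at most exponentially \cite{Bur98}, and much less when the trapped rays are unstable. The model case is a union of strictly convex bodies. A resonance-free strip was obtained by \cite{Ika82} for two such bodies, and by \cite{Ika88} for many of them, under a condition which holds when they are far apart and none meets the convex hull of two others. Then \cite{Bur04} showed that the $L^2$ bound in \eqref{eq:nt} holds with the loss of one logarithm. The strip was widened by \cite{PS10}, the boundaryless analogue was proved by \cite{NZ09}, and in the plane \cite{Vac22a,Vac22b} removed the condition on the distances.

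All these results on unstable trapping concern smooth geometries. They rest on geometrical optics expansions or on Fourier integral operators, and on the stable and unstable manifolds of a smooth flow. Much less is known otherwise. The resonances created by one corner facing a convex obstacle were described by \cite{Bur97}, and \cite{BW13} treated polygons for which all the trapping is diffractive. By multipliers, \cite{CSGS20} proved the bound $O(k)$ for a class of trapping Lipschitz obstacles, whose prototype is a pair of aligned squares. For general Lipschitz obstacles, polynomial bounds are known outside a set of frequencies of small measure \cite{LSW21}, while for general compact obstacles the resolvent can grow arbitrarily fast \cite{CS}.

Convexity is the reason for the instability of the rays, and it makes sense without any smoothness. It is thus natural to ask whether the theorems of Ikawa and Burq hold, as \eqref{eq:nt} does, under purely geometric assumptions. The difficulty is that a convex curve may be singular at every scale. A wave focused on a corner is diffracted in all directions with an amplitude which does not decay with the frequency, so that there is no billiard flow to follow. In this paper we answer the question for well separated obstacles in the plane.

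\begin{defn}[Uniform convexity]
For $0<r\leq1$, we denote by $\mathcal{C}(r)$ the class of compact sets $K\subset\R^2$ which contain $B(0,r)$ and are intersections of closed discs of radius one.
\end{defn}

In other words, the curvature of $\partial K$ is at least one in the sense of measures. It may have atoms and a singular continuous part.

\begin{defn}[Separation]
The points $c_1,\dots,c_N\in\R^2$ are \emph{$(D,\alpha)$-separated} if $|c_i-c_j|\geq D$ for $i\neq j$, and if for pairwise distinct $i,j,l$ the angle between $c_j-c_i$ and $c_l-c_j$ is at least $\alpha$.
\end{defn}

Our result is the following.

\begin{thm}\label{th}
Let $N\geq2$ and $r,\alpha\in(0,1]$. There exists $D_0=D_0(N,r,\alpha)$ with the following property. Let $K_1,\dots,K_N\in\mathcal{C}(r)$, let $c_1,\dots,c_N$ be $(D_0,\alpha)$-separated, and let $\Omega=\R^2\setminus\bigcup_j(c_j+K_j)$. Then there exist $k_0,\kappa_0,n_0>0$ such that, for all $\zeta\in C_c^\infty(\R^2)$, the operator $\zeta R(k)\zeta$ has no pole in
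\[
\{\re k\geq k_0,\ |\im k|\leq\kappa_0\}
\]
and is $O(|k|^{n_0})$ there. Moreover,
\begin{equation}\label{eq:log}
\Vert\zeta R(k)\zeta\Vert_{L^2(\Omega)\to L^2(\Omega)}\leq C\,\frac{\log(2+k)}{k},\qquad k\geq1.
\end{equation}
\end{thm}

In particular, if no three of the points $c_j$ are aligned, the theorem applies to the obstacles $tc_j+K_j$ for all large $t$. The numbers $k_0,\kappa_0,n_0$ do not depend on the choice of the $K_j$ in $\mathcal{C}(r)$. Some strict convexity is needed, since \eqref{eq:log} fails for two aligned squares \cite{CM08}. We do not treat obstacles close to each other, nor higher dimensions.

\subsection*{Overview of the proof}

As in \cite{Ika88}, we expand the resolvent over sequences of reflections, and the decay of each term has to beat the number of terms. Because the obstacles are at distance at least $D\gg1$, it suffices to gain a factor $CD^{-\beta}$ per reflection, however small $\beta>0$ is. We can therefore work with a small fractional amount of regularity, and such regularity survives diffraction.

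In the second section we prove multiplier estimates outside one obstacle, in the spirit of \cite{ML68}. They show in particular that a grazing beam is scattered forward, even if it grazes next to a corner. The third section reduces the theorem to a bound on products of scattering matrices. The fourth one contains the main step: a wave concentrated near a diverging wavefront is reflected into a wave concentrated $D$ times closer to the reflected wavefront, down to the scale $k^{-1/2}$ and up to tails with a power decay. To prove it we justify Kirchhoff's approximation, which was done for a particular non-smooth body in \cite{LSV10}. What replaces smoothness is that a convex curve consists of $O(1/\tau)$ arcs which turn by at most $\tau$, and that a diverging wave cannot concentrate near their endpoints. In the fifth section we combine this estimate with its time reversal by complex interpolation, and the gain comes from the uncertainty principle. The use of interpolation and of anisotropic spaces of small order to handle singular hyperbolic dynamics is familiar for transfer operators, see \cite{BG09}. The last section gives the consequences for the Schr\"odinger and wave equations.

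\subsection*{Notations}
\begin{itemize}
\item We set $e(\theta)=(\cos\theta,\sin\theta)$, so that $e'(\theta)\perp e(\theta)$. The outer unit normal of $K$ is $\nu$. A set $K\in\mathcal C(r)$ has diameter at most $2$, and if $\nu$ is a unit normal at $y\in\partial K$,
\begin{equation}\label{eq:conv}
(y-y')\cdot\nu\geq\tfrac12|y-y'|^2,\qquad y'\in K .
\end{equation}
\item Norms without subscript are $L^2$ norms. Constants in $\lesssim$ depend only on $r$ and $\alpha$. Those in $O(k^{-\infty})$ may also depend on the distances, and $k$ is always large in terms of them. Except in Section \ref{sec:red}, $k$ is real.
\item The free wave with density $f$ on the circle is
\[
\Hg f(x)=\Big(\frac{k}{2\pi}\Big)^{1/2}\int e^{ikx\cdot e(\theta)}f(\theta)\,d\theta .
\]
A function supported in a short arc is identified with a function on $\R$.
\item We call $w$ \emph{outgoing with far field $w_\infty$} if, for $x=|x|e(\theta)\to\infty$,
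\[
w=|x|^{-\frac12}e^{i(k|x|-\frac\pi4)}w_\infty(\theta)+O(|x|^{-\frac32}),\qquad \nabla w=ike(\theta)w+O(|x|^{-\frac32}).
\]
For smooth $f$, stationary phase shows that $\Hg f$ is the sum of such a term, with far field $f$, and of the incoming term $|x|^{-1/2}e^{-i(k|x|-\pi/4)}Jf$, where $Jf(\theta)=f(\theta+\pi)$.
\item For $K\in\mathcal C(r)$, $Uf$ is the solution of $(\Delta+k^2)u=0$ outside $K$ which vanishes on $\partial K$ and is such that $Uf-\Hg f$ is outgoing. The far field of this difference is $Tf$. By Green's formula, $I+T$ is unitary and the transpose of $T$ is $JTJ$.
\item We use van der Corput's lemma \cite[Chapter VIII]{Ste93}: for compactly supported $g$, the integral $\int e^{ik\Psi}g$ is $O((kd)^{-1}\Vert g'\Vert_{L^1})$ if $\Psi'$ is monotone and $|\Psi'|\geq d$, and $O((kd)^{-1/2}\Vert g'\Vert_{L^1})$ if $\Psi''\leq-d$.
\end{itemize}

\section{Multiplier estimates outside one obstacle}\label{sec:mult}

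In this section $K\in\mathcal C(r)$ has a smooth boundary, but no constant depends on its smoothness. If $(\Delta+k^2)u=0$ and $\rho$ is smooth and real, the current
\[
\mathcal J_\rho[u]=2\re\Big[\big(\nabla\rho\cdot\nabla\bar u+\tfrac12\Delta\rho\,\bar u\big)\nabla u\Big]-\big(|\nabla u|^2-k^2|u|^2\big)\nabla\rho-\tfrac12|u|^2\nabla\Delta\rho
\]
satisfies
\begin{equation}\label{eq:div}
\operatorname{div}\mathcal J_\rho[u]=2\nabla^2\rho(\nabla u,\nabla\bar u)-\tfrac12\Delta^2\rho\,|u|^2 .
\end{equation}
If $u=0$ on $\partial K$, then $\mathcal J_\rho[u]\cdot\nu=(\nabla\rho\cdot\nu)|\partial_\nu u|^2$ there.

\subsection*{A priori bounds}

\begin{lem}\label{lem:apriori}
Let $u=Uf$ with $\Vert f\Vert\leq1$. Then $\Vert\partial_\nu u\Vert_{L^2(\partial K)}\lesssim k$, and for all $p\in K$ and $s\geq1/k$,
\begin{equation}\label{eq:local}
\int_{B(p,s)\setminus K}|u|^2+k^{-2}|\nabla u|^2\lesssim s .
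\end{equation}
The bound \eqref{eq:local} also holds for $\Hg f$.
\end{lem}

\begin{proof}
We may assume $f$ smooth, and we extend $u$ by zero. Let $B$ be a large constant and
\[
\mu=\sup_{s\geq B/k}s^{-1}\int_{B(p,s)}|u|^2<\infty .
\]
We integrate \eqref{eq:div} with $\rho=(s^2+|x-p|^2)^{1/2}$, $s\geq B/k$. This function is convex, $\nabla^2\rho\gtrsim1/s$ on $B(p,2s)$, $|\Delta^2\rho|\lesssim(s+|x-p|)^{-3}$, and $\nabla\rho\cdot\nu\geq0$ on $\partial K$. The flux at infinity is $O(k^2)$, because $\Vert T\Vert\leq2$. Hence
\begin{equation}\label{eq:rel}
\int_{\partial K}(\nabla\rho\cdot\nu)|\partial_\nu u|^2+s^{-1}\int_{B(p,2s)}|\nabla u|^2\lesssim k^2+\mu s^{-2}.
\end{equation}
Multiplying the equation by $\bar u$ times a cut-off gives
\[
k^2\int_{B(p,s)}|u|^2\lesssim\int_{B(p,2s)}|\nabla u|^2+s^{-2}|u|^2 .
\]
Therefore $\mu\lesssim1+\mu B^{-2}$, and $\mu\lesssim1$ if $B$ is large. With \eqref{eq:rel}, this yields \eqref{eq:local}. For $p=0$ and $s=1$ we have $\nabla\rho\cdot\nu\geq r/3$, which gives the boundary estimate. The same argument applies without obstacle.
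\end{proof}

For $\varphi\in L^2(\partial K)$ we define $\Ff\varphi$ by duality:
\begin{equation}\label{eq:F}
2ik\int g\,\Ff\varphi\,d\theta=-\int_{\partial K}\varphi\,\partial_\nu(UJg) .
\end{equation}
By Lemma \ref{lem:apriori}, $\Vert\Ff\varphi\Vert\lesssim\Vert\varphi\Vert_{L^2(\partial K)}$. The next lemma shows that $\Ff\varphi$ is the far field radiated by the Dirichlet data $\varphi$. In particular,
\begin{equation}\label{eq:TF}
Tf=-\Ff(\Hg f|_{\partial K}).
\end{equation}

\begin{lem}\label{lem:far}
Let $p,q\in K$, and let $w$ be outgoing outside $K$, with
\[
|(\Delta+k^2)w(x)|\leq Mk^{5/2}\big(1+k\dist(x,\{p,q\})\big)^{-2}.
\]
Then $\Vert w_\infty-\Ff(w|_{\partial K})\Vert\lesssim M$.
\end{lem}

\begin{proof}
Let $V=UJg$, with $g$ smooth and $\Vert g\Vert=1$. Green's formula reads
\[
\int_{\R^2\setminus K}V(\Delta+k^2)w=2ik\int g\,w_\infty+\int_{\partial K}w\,\partial_\nu V .
\]
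By \eqref{eq:local}, the left-hand side is $\lesssim Mk^{5/2}\sum_s s^{3/2}(ks)^{-2}\lesssim Mk$, where the sum runs over dyadic $s\geq1/k$.
\end{proof}

\subsection*{Grazing beams}

Let $\gamma>0$ be small in terms of $r$ and $\alpha$. Let $p\in\partial K$ and $\theta_p$ be such that
\[
e(\theta_p)\cdot\nu(p)=-\gamma,\qquad e'(\theta_p)\cdot\nu(p)>0,
\]
and set
\begin{equation}\label{eq:W}
W=\big\{x:\ (x-p)\cdot e'(\theta_p)\leq-\tfrac\gamma2|x-p|\big\}.
\end{equation}
We consider a beam of direction close to $e(\theta_p)$ which passes above $p$.

\begin{prop}[Grazing beams are scattered forward]\label{prop:graz}
Let $L\geq1/\gamma$. Let $f$ be smooth and supported in $\{|\theta-\theta_p|\leq\gamma\}$, with $\Vert f\Vert\leq1$. Assume that $w=\Hg f$ satisfies
\begin{equation}\label{eq:grazhyp}
\Vert w\Vert_{L^2(Z)}+k^{-1}\Vert\nabla w\Vert_{L^2(Z)}\lesssim\gamma,\qquad Z=\partial K\cap\big(W\cup B(p,\tfrac L{2k})\big).
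\end{equation}
Then $\Vert Tf\Vert_{L^2(|\theta-\theta_p|\geq\alpha/2)}\lesssim\gamma^{1/2}$.
\end{prop}

\begin{proof}
We first construct a multiplier. Let $X=e(\theta_p)$ and $\phi_0=\min(\alpha,r)/10$, and let $\phi\in[-\pi,\pi]$ be the angle from $X$ to $x-p$. Mollifying and normalizing $\max(\cos\phi,\cos2\phi_0)$, we get a smooth even function $m\geq1/2$, non-increasing in $|\phi|$, such that $m+m''\geq0$, $m=\cos\phi$ for $|\phi|\leq\phi_0$, and $m$ is a constant smaller than one for $|\phi|\geq3\phi_0$. The function $\rho_0=|x-p|\,m(\phi)$ is convex. Its gradient equals $X$ for $|\phi|\leq\phi_0$, is radial for $|\phi|\geq3\phi_0$, and is a non-negative combination of $X$ and $x-p$ in between.

We claim that $\nabla\rho_0\cdot\nu\geq-C\gamma$ on $\partial K$. Since $(x-p)\cdot\nu\geq0$, it suffices to see that the arc $\{X\cdot\nu<-\gamma\}$ avoids the sector $|\phi|\leq3\phi_0$. One of its endpoints is $p$. As $B(0,r)\subset K$, the other one, $p'$, satisfies $(p'-p)\cdot e'(\theta_p)\leq-r$. The chords from $p$ to the arc lie between the backward tangent at $p$ and $p'-p$, and the claim follows.

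Let $G$ be smooth and convex, with $G'=0$ on $(-\infty,1/2]$ and $G'=1$ on $[1,\infty)$, and let $\rho=\frac L{4k}G(4k\rho_0/L)$. Then $\rho$ is smooth and convex, $\nabla\rho\cdot\nu\geq-C\gamma$, and $|\nabla^n\rho|\lesssim(L/k+|x-p|)^{1-n}$ for $1\le n\le4$. Because $K$ lies below its tangent at $p$, the set $\partial K\setminus Z$ is contained in $\{|\phi|\leq2\gamma\}$. Thus $\nabla\rho=X$ near it.

Now let $u=Uf$ and $v=u-w$, and consider the current
\[
\mathcal I_\rho[v]=\mathcal J_\rho[v]-2k\im(\bar v\nabla v),
\]
which has the same divergence as $\mathcal J_\rho[v]$. Its flux at infinity is $2k^2\int(m-1)|Tf|^2$. By \eqref{eq:div} and \eqref{eq:local},
\begin{equation}\label{eq:graz1}
2k^2\int(1-m)|Tf|^2\,d\theta\leq-\int_{\partial K}\mathcal I_\rho[v]\cdot\nu+Ck^2L^{-2}.
\end{equation}
On $\partial K$ we have $v=-w$ and $\nabla v=-\nabla w+\nu\,\partial_\nu u$. Let $\mathcal I_X$ be the current associated with the function $X\cdot x$, and let $w_1=X\cdot\nabla w-ikw$. Expanding, we find on $\partial K\setminus Z$
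\[
\mathcal I_\rho[v]\cdot\nu=(\nabla\rho\cdot\nu)|\partial_\nu u|^2+\mathcal I_X[w]\cdot\nu-2\re(\bar w_1\partial_\nu u).
\]
On $Z$, every term in the difference between the two sides contains $w$ or $\nabla w$. By \eqref{eq:grazhyp} and Lemma \ref{lem:apriori}, this difference is $O(\gamma k^2)$ in $L^1(Z)$.

We integrate the three terms on the right over the whole of $\partial K$. The first gives at least $-C\gamma k^2$. The second gives zero, since $\mathcal I_X[w]$ is divergence free in $K$. For the third, $\bar w_1=\Hg h$ with $\Vert h\Vert\lesssim k\gamma^2$, so that \eqref{eq:F} and \eqref{eq:TF} give
\[
\Big|\int_{\partial K}\bar w_1\partial_\nu u\Big|=2k\Big|\int Jf\;Th\Big|\lesssim k^2\gamma^2 .
\]
The right-hand side of \eqref{eq:graz1} is therefore at most $C\gamma k^2$, which proves the proposition.
\end{proof}

\section{Reduction to products of scattering matrices}\label{sec:red}

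Fix $\chi_*\in C_c^\infty(-\alpha/6,\alpha/6)$ with $0\le\chi_*\le1$, equal to one on $[-\alpha/12,\alpha/12]$. An \emph{itinerary} is a sequence $(j_0,\dots,j_{n+1})$ of indices with $j_{m}\neq j_{m+1}$. Its $m$-th \emph{leg} is $c_{j_{m+1}}-c_{j_m}=D_m\,e(\theta_m)$, and we set
\[
\chi_m(\theta)=\chi_*(\theta-\theta_m),\qquad E_m(\theta)=e^{ikD_m\cos(\theta-\theta_m)},\qquad M_m=\chi_{m+1}T_{j_{m+1}}\chi_mE_m ,
\]
where $T_j$ is the operator $T$ of $K_j$. The directions $\theta_m$ and $\theta_{m+1}$ differ by at least $\alpha$. In this section we deduce Theorem \ref{th} from the following bound.

\begin{prop}[Decay along one itinerary]\label{prop:word}
There exist $\beta,C,D_*>0$, depending only on $r$ and $\alpha$, such that if the $c_j$ are $(D,\alpha)$-separated with $D\geq D_*$, then for all large $k$ and all itineraries with $n\geq2$,
\[
\Vert M_{n-1}\cdots M_0\Vert\leq Ck\,(CD^{-\beta})^{n-1}.
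\]
\end{prop}

We choose $D_0$ so large that $CND_0^{-\beta}\leq1/e$. In the rest of the section, constants may depend on the points $c_j$.

\subsection{The multiple scattering operator}

Let $R_j$ be the resolvent outside $c_j+K_j$ alone, and let $R_0$ be the free one. Let $\zeta_j\in C_c^\infty(B(c_j,4))$ equal one on $B(c_j,3)$.

The bound \eqref{eq:nt} for $R_j$ persists in a strip $|\im k|\leq\kappa_1$, for large $\re k$. We recall the standard argument, for which see also \cite{Vod14}. Subtracting $(1-\zeta_j)R_0(k)$ applied to the source, we are reduced to sources $f$ supported in $B(c_j,4)$. Let $k_1$ be real, let $u=R_j(k_1)f$, and let $g=[\Delta,\tilde\zeta]u$, where $\tilde\zeta\in C_c^\infty(B(c_j,5))$ equals one on $B(c_j,4)$. Then $(1-\tilde\zeta)u=R_0(k_1)g$, and therefore
\begin{multline*}
(-\Delta-k^2)\big(\tilde\zeta u+(1-\zeta_j)R_0(k)g\big)\\
=f+(k_1^2-k^2)\tilde\zeta u+[\Delta,\zeta_j]\big(R_0(k)-R_0(k_1)\big)g .
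\end{multline*}
The last two terms are supported in $B(c_j,5)$. They have norm $O(|k-k_1|)\Vert f\Vert$, by \eqref{eq:nt} and Cauchy's estimate for $R_0$. A Neumann series concludes for $|k-k_1|\leq\kappa_1$.

For $f=(f_j)_j$, with $f_j$ compactly supported and vanishing on $B(c_l,4)$ for $l\neq j$, let
\[
\mathcal Pf=\sum_j\Big(1-\sum_{l\neq j}\zeta_l\Big)R_jf_j,\qquad(\Mm f)_l=-\sum_{j\neq l}[\Delta,\zeta_l]R_jf_j .
\]
Then $\mathcal Pf$ vanishes on $\partial\Omega$, and $(-\Delta-k^2)\mathcal Pf=\sum_l(f-\Mm f)_l$. On $\bigoplus_jL^2(3<|x-c_j|<4)$, the operator $\Mm(k)$ is holomorphic and bounded by a constant $C_1$ in the above strip. Any compactly supported source can be written as such a sum $\sum f_j$, and
\begin{equation}\label{eq:R}
R(k)\sum_jf_j=\mathcal Pf+\mathcal P(I-\Mm)^{-1}\Mm f
\end{equation}
whenever $I-\Mm$ is invertible.

\subsection{Passing to the far fields}

Let $k$ be real, let $f$ be supported in the annulus around $c_{j_0}$, and let $v=R_{j_0}f$. Denote by $v_\infty$ the far field of $v(c_{j_0}+\cdot)$. The flux identity $k\Vert v_\infty\Vert^2=|\im\int v\bar f|$ gives $\Vert v_\infty\Vert\leq Ck^{-1}\Vert f\Vert$.

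Outside $B(c_{j_0},5)$ we have $v=R_0g$, with $g$ as above. If $z$ stays in a compact subset of the interior of the cone $\{\chi_0=1\}$, the kernel of $R_0$ satisfies, with all its derivatives,
\[
\frac i4H_0^{(1)}(k|z|)=\frac i{4\pi}\int e^{ikz\cdot e(\theta)}\chi_0(\theta)^2\,d\theta+O(k^{-\infty}).
\]
Consequently, in $C^1(B(0,4))$,
\[
v(c_{j_1}+\cdot)=\Hg h+O(k^{-\infty})\Vert f\Vert,\qquad h=\chi_0^2E_0v_\infty .
\]
Taking now $c_{j_1}$ as the origin, $-R_{j_1}[\Delta,\zeta_{j_1}]\Hg h=Uh-(1-\zeta_{j_1})\Hg h$, whose far field is $T_{j_1}h$.

We iterate these two facts. Up to an error $C_2^nO(k^{-\infty})$, the operator $\Mm^{n+1}$ is the sum over the itineraries of the operators
\[
f\mapsto-[\Delta,\zeta_{j_{n+1}}]\,\Hg\big(\chi_nE_nM_{n-1}\cdots M_0\,\chi_0v_\infty\big)(\cdot-c_{j_{n+1}}).
\]
There are at most $N^{n+2}$ itineraries. Proposition \ref{prop:word} and the free case of \eqref{eq:local} give
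\begin{equation}\label{eq:power}
\Vert\Mm(k)^{n+1}\Vert\leq C_2ke^{-n}+C_2^nO(k^{-\infty}).
\end{equation}

\subsection{Complex frequencies and conclusion of the section}

Let $k_1$ be large and $n=\lceil3\log k_1\rceil$. In the disc $|k-k_1|\leq\kappa_1$, the norm of $\Mm(k)^{n+1}$ is at most $C_1^{n+1}\leq k_1^{C_3}$. By \eqref{eq:power}, it is at most $k_1^{-1}$ on the real diameter. The two constants theorem in each half-disc shows that it is at most $1/2$ at $k_1+i\kappa$ for $|\kappa|\leq\kappa_0$, where $\kappa_0>0$ does not depend on $k_1$. At these points $I-\Mm$ has an inverse of polynomial size. With \eqref{eq:R}, this proves the first part of Theorem \ref{th}.

To get \eqref{eq:log} we argue as in \cite{Bur04}. We apply the maximum principle to
\[
e^{-(k-k_1)^2-iB(k-k_1)\log k_1}\,\zeta R(k)\zeta
\]
on the rectangle $|\re k-k_1|\leq k_1/2$, $-\kappa_0\leq\im k\leq1/\log k_1$, with $B=(n_0+1)/\kappa_0$. On the upper side this function is $O(k_1^{-1}\log k_1)$ by self-adjointness. On the other sides it is $O(k_1^{-1})$. This gives \eqref{eq:log} for large $k$. For bounded $k\geq1$ it holds because there are no positive real resonances, by Rellich's uniqueness theorem.

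It remains to prove Proposition \ref{prop:word}.

\section{Approximation of one reflection}\label{sec:one}

\subsection{The reflected wavefront}

Let $K\in\mathcal C(r)$. We consider an incoming leg of length $D$, large in terms of $r$ and $\alpha$, and of direction $0$, and an outgoing direction $\theta^\sharp$ at distance at least $\alpha$ from $0$. We write $\chi=\chi_*$ and $\chi^\sharp=\chi_*(\cdot-\theta^\sharp)$. Let $I$ and $I^\sharp$ be the arcs of radius $\alpha/4$ around $0$ and $\theta^\sharp$.

A \emph{wavefront} is a real function $F\in C^{1,1}(\R)$ with $|F'|\leq2$ and $|F''|\leq2+3/\alpha$. Given a wavefront, let
\[
\Phi(x,\theta)=x\cdot e(\theta)+D\cos\theta-F(\theta),\qquad\psi(x)=\max_{\theta\in I}\Phi(x,\theta).
\]
For $|x|\leq3$ we have $-2D\leq\partial_\theta^2\Phi\leq-D/2$ on $I$. The maximum is therefore attained at a single point $\theta_x$, and
\begin{equation}\label{eq:thetax}
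|\theta_x|\lesssim\frac1D,\qquad\theta_x-\theta_y\lesssim\frac1D\big((x-y)\cdot e'(\theta_y)\big)_+ .
\end{equation}
The function $\psi$ is convex, and $\nabla\psi(x)=e(\theta_x)$.

For $\omega\in I^\sharp$ we define
\[
F^\sharp(\omega)=\max_{y\in K}\big(y\cdot e(\omega)-\psi(y)\big).
\]
At a maximizer $y_\omega$, the vector $e(\omega)-\nabla\psi(y_\omega)$ is an outer normal to $K$, of length at least $\alpha/3$. By \eqref{eq:conv} and the convexity of $\psi$,
\begin{equation}\label{eq:gap}
F^\sharp(\omega)-y\cdot e(\omega)+\psi(y)\geq\frac\alpha6|y-y_\omega|^2,\qquad y\in K .
\end{equation}
It follows that $|y_\omega-y_{\omega'}|\leq3|\omega-\omega'|/\alpha$ and that $(F^\sharp)'(\omega)=y_\omega\cdot e'(\omega)$. Extended affinely outside $I^\sharp$, the function $F^\sharp$ is again a wavefront.

We denote by $\Pi_{\leq\delta}$ and $\Pi_{\geq\delta}$ the projections of $L^2(\R)$ on the frequencies of modulus at most, and at least, $k\delta$.

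\begin{prop}[Regularity of the reflected wave]\label{prop:one}
The operator
\[
\mathcal S=e^{ikF^\sharp}\chi^\sharp\,T\,\chi\,e^{ikD\cos\theta-ikF}
\]
satisfies $\Vert\partial_\theta\mathcal S\Vert\lesssim k$. Moreover, there exists $c=c(r,\alpha)>0$ such that, for $k$ large in terms of $D$ and for all $\delta,\delta'>0$,
\begin{equation}\label{eq:one}
\Vert\Pi_{\geq\delta'}\,\mathcal S\,\Pi_{\leq\delta}\Vert\lesssim\Big(\frac{\delta/D+k^{-1/2}}{\delta'}\Big)^c .
\end{equation}
\end{prop}

The proof occupies the rest of the section.

\subsection{First reductions}

We may assume that $\partial K$ is smooth. Indeed, averaging the support function of $K$ over small rotations, and taking a convex combination with the unit disc, we approximate $K$ in the Hausdorff distance by smooth elements of $\mathcal C(r)$. For fixed $k$ and $f$, the functions $Uf$, extended by zero, are then bounded in $H^1_{\rm loc}$ by Lemma \ref{lem:apriori}. Any weak limit solves the scattering problem for $K$, which has a unique solution. So $Tf$ converges, $F^\sharp$ converges uniformly on $I^\sharp$, and the estimates pass to the limit.

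By Green's formula, $Tf$ is a constant multiple of $k^{-1/2}\int_{\partial K}e^{-iky\cdot e(\omega)}\partial_\nu Uf$. Since $|y|\leq2$, its Fourier coefficients of index $|n|\geq3k$ are $O(|n|^{-\infty})\Vert f\Vert$. Together with $\Vert T\Vert\leq2$, this gives $\Vert\partial_\theta\mathcal S\Vert\lesssim k$. In particular the left-hand side of \eqref{eq:one} is $O(1/\delta')$. Up to halving $c$, it thus suffices to treat $\delta'\leq1$.

Let
\[
\sigma_0=\delta/D+k^{-1/2},\qquad\varepsilon=(\sigma_0/\delta')^{1/2},\qquad\sigma=\varepsilon\delta'=\sigma_0/\varepsilon .
\]
We may assume that $\varepsilon$ is small, and we have $k^{-1/2}\leq\sigma\leq\varepsilon$. Let $\tilde F$ be the mollification of $F$ at scale $k^{-1/2}$. Then $|\tilde F'-F'|\lesssim k^{-1/2}$, and $\tilde F^{(n)}=O(k^{n/2-1})$ for $n\geq2$. If $a_0=\Pi_{\leq\delta}a_0$ has norm one, the derivative of $e^{ik(\tilde F-F)}a_0$ has norm $O(kD\sigma_0)$. This function therefore differs by $O(\varepsilon)$ from its projection by $\Pi_{\leq D\sigma}$. We are reduced to showing that
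\begin{equation}\label{eq:goal}
\Vert\Pi_{\geq\delta'}e^{ikF^\sharp}\chi^\sharp Tf\Vert\lesssim\varepsilon^c
\end{equation}
when
\[
f=\chi\,e^{ikD\cos\theta-ik\tilde F}a,\qquad a=\Pi_{\leq D\sigma}a,\qquad\Vert a\Vert\leq1 .
\]
We write $\tilde\Phi$ for the phase $\Phi$ with $\tilde F$ in place of $F$.

We use the parameters
\[
\gamma=\varepsilon^{1/N_2},\qquad\tau=\gamma^{N_1},\qquad L=1/\tau,\qquad1\ll N_1\ll N_2 .
\]
Below, the exponents $C$ in $\gamma^{-C}$ are absolute constants. We choose $N_1$ large in terms of them, and then $N_2$. All the errors will be $O(\gamma^{1/2})$. Note that $\gamma\geq k^{-1/10}$ and that $\sigma\ll\gamma$.

By a \emph{cut-off at scale $\gamma$} we mean a function $\eta(\theta)$ with $\eta^{(n)}=O(\gamma^{-n})$ for all $n\geq0$. Writing $a$ as a superposition of the functions $e^{iks\theta}$, $|s|\leq D\sigma$, and integrating by parts, we get for such a cut-off
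\begin{multline}\label{eq:loc}
|\partial_\theta\Phi(x,\cdot)|\gtrsim\gamma(D+|x|)\ \text{ on }\supp(\eta\chi)\\
\Longrightarrow\quad|\Hg(\eta f)(x)|+|\nabla\Hg(\eta f)(x)|=O\big((k\langle x\rangle)^{-\infty}\big).
\end{multline}

\subsection{The incident wave on the illuminated arc}

Let $X=e(\theta_*)$, and let $\varrho\geq0$ be a cut-off at scale $\gamma$ supported in $\{|\theta-\theta_*|\leq\gamma/10\}$. We set
\[
P(z)=\frac k{2\pi}\int e^{ikz\cdot e(\theta)}\varrho(\theta)\,d\theta .
\]
If $z=s\,(e'(\theta_*)+\lambda X)$ with $|\lambda|\leq2/\gamma$, then $P(z)=e^{ikz\cdot X}P_\lambda(s)$, where
\[
P_\lambda(s)=\frac k{2\pi}\int e^{iks(\sin\phi+\lambda(\cos\phi-1))}\varrho(\theta_*+\phi)\,d\phi .
\]
On the support, the derivative of $\sin\phi+\lambda(\cos\phi-1)$ lies in $[1/2,2]$. Integration by parts and Fourier inversion give
\begin{equation}\label{eq:P}
|P_\lambda(s)|+|\partial_\lambda P_\lambda(s)|\lesssim\gamma^{-C}k(1+k|s|)^{-3},\qquad\int P_\lambda(s)\,ds=\varrho(\theta_*).
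\end{equation}
If $|X\cdot\nu|\geq\gamma/2$ on an arc $\Gamma'\subset\partial K$, all its chords are of this form. By a $TT^*$ argument and Schur's test, we obtain the trace bound
\begin{equation}\label{eq:trace}
\Vert\Hg h\Vert_{L^2(\Gamma')}\lesssim\gamma^{-C}\Vert h\Vert\qquad\text{if }\supp h\subset\{|\theta-\theta_*|\leq\gamma/20\}.
\end{equation}

Along $\partial K$ the normal turns at speed at least one, while $\nabla\psi$ turns at speed $O(1/D)$. Hence
\[
\Gamma=\{y\in\partial K:\ \nabla\psi(y)\cdot\nu(y)\leq-\gamma\}
\]
is an arc. We call it the \emph{illuminated arc}.

\begin{lem}\label{lem:inc}
The function $g=e^{-ik\psi}\Hg f$ satisfies
\[
\Vert g\Vert_{L^2(\Gamma)}+(k\sigma)^{-1}\Vert\nabla g\Vert_{L^2(\Gamma)}\lesssim\gamma^{-C}.
\]
\end{lem}

\begin{proof}
We cut $\Gamma$ into $O(1/\gamma)$ arcs $\Gamma'$ on which $\nu$ turns by at most $\gamma/10$. On one of them, $\theta_x=\theta_*+O(\gamma/D)$ for some $\theta_*$. By \eqref{eq:loc}, we may insert in $f$ a cut-off to $\{|\theta-\theta_*|\leq\gamma/20\}$, so that \eqref{eq:trace} applies.

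Using a partition of unity subordinate to intervals $I_n$ of length $2\sigma$ centered at $n\sigma$, we write $\Hg f=\sum u_n$, where
\[
u_n=\Big(\frac k{2\pi}\Big)^{1/2}\int e^{ik\tilde\Phi(x,\theta)}a_n(\theta)\,d\theta,\qquad\mu_n:=\sum_{j\leq2}(kD\sigma)^{-j}\Vert a_n^{(j)}\Vert .
\]
Since $k\sigma^2\geq1$, we have $\sum\mu_n^2\lesssim1$. Let $\lambda_n(x)=\partial_\theta\tilde\Phi(x,n\sigma)$. On $I_n$, the first two $\theta$-derivatives of $\tilde\Phi-\lambda_n\theta$ are affine in $x$, with coefficients $O(D\sigma)$ and $O(D)$ respectively. We integrate by parts twice against $e^{ik\lambda_n\theta}$ and apply \eqref{eq:trace} to each term. As $1+|\lambda_n(x)|/(D\sigma)$ is comparable to $\langle\theta_x/\sigma-n\rangle$, we get
\[
\big\Vert\langle\theta_x/\sigma-n\rangle^2u_n\big\Vert_{L^2(\Gamma')}\lesssim\gamma^{-C}\mu_n .
\]
The function $(k\sigma)^{-1}(\nabla-ike(n\sigma))u_n$ has the same form as $u_n$ and obeys the same bound. Moreover $|\nabla\psi-e(n\sigma)|\leq\sigma\langle\theta_x/\sigma-n\rangle$. We sum over $n$ by the Cauchy--Schwarz inequality, using $\sum_n\langle\theta_x/\sigma-n\rangle^{-2}\lesssim1$.
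\end{proof}

\subsection{The grazing rays and the shadow}

Only the illuminated arc contributes to the directions of $I^\sharp$:

\begin{lem}\label{lem:shadow}
We have $\Vert\chi^\sharp Tf+\chi^\sharp\Ff(\one_\Gamma\Hg f)\Vert\lesssim\gamma^{1/2}$.
\end{lem}

\begin{proof}
Let $p$ and $q$ be the endpoints of $\Gamma$, with $\nu(p)$ close to $e'(0)$ and $\nu(q)$ close to $-e'(0)$. As $B(0,r)\subset K$, we have $(q-p)\cdot e'(\theta_p)\leq-r$, and thus $\theta_q\leq\theta_p$. Let $S_p$ be the union of $B(p,\frac L{2k})$ and of the cone of vertex $p$, axis $e'(0)$ and half-angle $\pi/6$. Define $S_q$ in the same way, with axis $-e'(0)$. With $W$ as in \eqref{eq:W}, we have $S_q\subset W$. Also $\Gamma\subset W$, since the chords from $p$ to $\Gamma$ lie between the backward tangent at $p$ and $q-p$.

We say that a density $h$ is \emph{$p$-small} on a set if, on this set,
\[
|\Hg h|+k^{-1}|\nabla\Hg h|\lesssim\gamma\,k^{1/2}(1+k|x-p|)^{-2}.
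\]

\emph{Splitting at $p$.} The operator
\[
\Lambda=e^{-ikp\cdot e(\theta)}\,\frac ik\partial_\theta\;e^{ikp\cdot e(\theta)}
\]
on $L^2(\R)$ measures the signed distance from $p$ to a ray. Let $\eta^<+\eta+\eta^>=1$ be cut-offs at scale $\gamma$, supported respectively in
\[
\{\theta\leq\theta_p-\gamma/20\},\qquad\{|\theta-\theta_p|\leq\gamma/10\},\qquad\{\theta\geq\theta_p+\gamma/20\}.
\]
Let $\tilde\eta$ be a further one, equal to one on $\supp\eta$ and supported in $\{|\theta-\theta_p|\leq\gamma/5\}$. We write $\eta f=f^++f^0+f^-$, where
\[
f^\pm=\tilde\eta\,\one_{\pm\Lambda\geq L/k}\,\eta f,\qquad f^0=\tilde\eta\,\one_{|\Lambda|<L/k}\,\eta f .
\]
By van der Corput's lemma, the Fourier transform of $\eta\chi e^{ik\tilde\Phi(p,\cdot)}$ is $O((kD)^{-1/2})$. Since $\Vert\hat a\Vert_{L^1}\lesssim(kD\sigma)^{1/2}$, that of $e^{ikp\cdot e}\eta f$ is $O(\sigma^{1/2})$. Hence
\begin{equation}\label{eq:f0}
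\Vert f^0\Vert\lesssim(L\sigma)^{1/2}.
\end{equation}

Each of $\Hg f^+$, $\Hg f^0$, $\Hg f^-$ is a superposition of the integrals
\[
k^{1/2}\int e^{ik((x-p)\cdot e(\theta)-s\theta)}\tilde\eta(\theta)\,d\theta,
\]
where $s$ runs over the corresponding part of the spectrum of $\Lambda$. Suppose that
\[
|(x-p)\cdot e'(\theta)-s|\gtrsim\gamma\,(L/k+|x-p|)
\]
for these $s$ and for $\theta\in\supp\tilde\eta$. Five integrations by parts and the Cauchy--Schwarz inequality in $s$ then bound the wave at $x$, and $k^{-1}$ times its gradient, by $\gamma^{-C}k^{1/2}(L+k|x-p|)^{-4}$. This proves the first three of the following facts. The last two follow from \eqref{eq:loc}, because \eqref{eq:thetax} gives $\theta_x\leq\theta_p+C\gamma/D$ for $x\in K$.
\begin{enumerate}
\item $f^+$ is $p$-small on $W\cup B(p,\frac L{2k})$.
\item $f^0$ is $p$-small on $W\setminus B(p,\frac{8L}{\gamma k})$.
\item $f^-$ is $p$-small on $S_p$.
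\item $\eta^<f$ is $p$-small on $S_p$.
\item $\eta^>f$ is $p$-small on $\partial K\cup S_q$.
\end{enumerate}

Let $f_p=\eta^>f+f^++f^0$ be the part of $f$ which passes above $p$. We apply \eqref{eq:TF} and (5) to its first term, Proposition \ref{prop:graz} and (1) to the second, and \eqref{eq:f0} to the third. This gives the first of the two bounds
\begin{equation}\label{eq:fp}
\Vert\chi^\sharp Tf_p\Vert\lesssim\gamma^{1/2},\qquad\Vert\Hg f_p\Vert_{L^2(\Gamma)}\lesssim\gamma+L(\sigma/\gamma)^{1/2}\lesssim\gamma .
\end{equation}
For the second we used (1), (2), (5), and $|\Hg f^0|\lesssim k^{1/2}\Vert f^0\Vert$ on $B(p,\frac{8L}{\gamma k})$. In addition, $f-f_p$ is $p$-small on $S_p$. Finally $f_p$ is $q$-small on $S_q$, since $|x-p|\gtrsim1+|x-q|$ there.

\emph{The shadow.} We define symmetrically the part $f_q$ of $f$ which passes below $q$, and we let $f_*=f-f_p-f_q$. It is supported in $I$, $p$-small on $S_p$ and $q$-small on $S_q$.

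The two cones divide the rest of $\R^2\setminus K$ into an upstream part, adjacent to $\Gamma$, and a downstream part. Let $\Xi$ be equal to zero upstream and to one downstream, and interpolate in each cone by a smooth function of the angle. We multiply it by a cut-off which vanishes within $1/k$ of $\{p,q\}$ and equals one at distance greater than $2/k$. Then $\Xi\,\Hg f_*$ is outgoing with far field $f_*$, and it satisfies the assumption of Lemma \ref{lem:far} with $M\lesssim\gamma$. Its trace is $\one_{\partial K\setminus\Gamma}\Hg f_*+O_{L^2}(\gamma)$. Since $\chi^\sharp f_*=0$, we obtain
\[
\Vert\chi^\sharp\Ff(\one_{\partial K\setminus\Gamma}\Hg f_*)\Vert\lesssim\gamma .
\]
By \eqref{eq:TF}, this is the statement of the lemma for $f_*$. The bounds \eqref{eq:fp} and their analogues for $f_q$ give it for $f$.
\end{proof}

\subsection{Approximate solution on a nearly flat arc}

Let $\Gamma'\subset\partial K$ be an arc on which $\nu$ turns by at most $\tau$, and let $X=e(\theta_*)$ satisfy $X\cdot\nu\geq\gamma/2$ on $\Gamma'$. We parametrize the arc by
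\[
y(t)=t\,e'(\theta_*)+z(t)X,\qquad t_1\leq t\leq t_2 .
\]
Then $|z'|\leq2/\gamma$, $z''<0$, and the oscillation of $z'$ is $O(\tau/\gamma^2)$. We take $\varrho$ supported in $\{|\theta-\theta_*|\leq\gamma/20\}$, with $\varrho(\theta_*)=1$. To data $\varphi$ supported in $\Gamma'$ we associate the Kirchhoff integral
\begin{equation}\label{eq:b}
b(\omega)=\Big(\frac k{2\pi}\Big)^{1/2}\varrho(\omega)\int e^{-iky(t)\cdot e(\omega)}\varphi(y(t))\,dt .
\end{equation}

\begin{lem}\label{lem:flat}
Let $\varphi(y(t))=e^{ikX\cdot y(t)}h(t)$, where $h\in H_0^1(t_1,t_2)$ and $\Vert h\Vert+(k\tau)^{-1}\Vert h'\Vert\leq M$. Then $\Vert\Ff\varphi-b\Vert\lesssim\gamma^{-C}\tau M$.
\end{lem}

\begin{proof}
Let $w=\Hg b=\int P(\cdot-y(t))\varphi(y(t))\,dt$, and let $\lambda_0$ be the slope of one chord of $\Gamma'$. By \eqref{eq:P} and Schur's test, we have in $L^2(t_1,t_2)$
\begin{equation}\label{eq:match}
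e^{-ikX\cdot y}w(y)=P_{\lambda_0}*h+O(\gamma^{-C}\tau M)=h+O(\gamma^{-C}\tau M).
\end{equation}

We now remove the incoming half of $w$. Let $p_i=y(t_i)$. In the strip $\{t_1\leq x\cdot e'(\theta_*)\leq t_2\}\setminus K$, let $\Xi=1$ on $\Gamma'+\R_+X$ and $\Xi=0$ elsewhere. On the side of the strip adjacent to $p_i$, let $\Xi$ be a smooth function of the angle between $x-p_i$ and $X$, equal to one below $\gamma/8$ and to zero above $\gamma/4$. Finally, we cut $\Xi$ off at distance $1/k$ from $p_1$ and $p_2$, as before. Then $\Xi w$ is outgoing with far field $b$. It vanishes on $\partial K\setminus\Gamma'$, because $X\cdot\nu(p_i)\geq\gamma/2$.

If $x\in\supp\nabla\Xi$, then for one $i$ either $|x-p_i|\leq2/k$, or $x$ lies in the transition sector of vertex $p_i$. In the second case, for $\theta\in\supp\varrho$ and $y\in\Gamma'$, the numbers $(x-p_i)\cdot e'(\theta)$ and $(p_i-y)\cdot e'(\theta)$ have the same sign. Their moduli are $\gtrsim\gamma|x-p_i|$ and $\gtrsim\gamma|p_i-y|$. In both cases, integration by parts gives
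\[
\big(|P|+k^{-1}|\nabla P|\big)(x-y)\lesssim\gamma^{-C}k\,\big(1+k|x-p_i|+k|y-p_i|\big)^{-4}.
\]
Since $|h(t)|\leq k\tau M|t-t_i|^{1/2}$, it follows that
\[
|w(x)|+k^{-1}|\nabla w(x)|\lesssim\gamma^{-C}\tau Mk^{1/2}(1+k|x-p_i|)^{-2}.
\]
With \eqref{eq:match}, this shows that the trace of $\Xi w$ is $\varphi+O_{L^2}(\gamma^{-C}\tau M)$. It also bounds $(\Delta+k^2)(\Xi w)=[\Delta,\Xi]w$, and Lemma \ref{lem:far} concludes.
\end{proof}

\subsection{Regularity of the Kirchhoff integral}

Let $\sigma_1=\sigma/\tau^2$, so that $k^{-1/2}\leq\sigma_1\leq\min(\tau,\delta')$. We now assume that $\Gamma'\subset\Gamma$, and that $X$ is the specular reflection of $\nabla\psi$ at one point of $\Gamma'$.

\begin{lem}\label{lem:reg}
Let $\varphi(y(t))=e^{ik\psi(y(t))}g(t)$, where $g\in H_0^1(t_1,t_2)$ and $\Vert g\Vert+(k\sigma_1)^{-1}\Vert g'\Vert\leq M$. Then the function \eqref{eq:b} satisfies
\[
\Vert\Pi_{\geq\delta'}e^{ikF^\sharp}\chi^\sharp b\Vert\lesssim\gamma^{-C}(\sigma_1/\delta')^{1/8}M .
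\]
\end{lem}

\begin{proof}
We may assume that $\supp\varrho$ meets $\supp\chi^\sharp$. Then $\supp\varrho\subset I^\sharp$ and $|X-\nabla\psi|\gtrsim1$, so that $X\cdot\nu\gtrsim1$ and $|\dot y|\lesssim1$.

\emph{The phase.} For $\omega\in\supp\varrho$, let $\Psi_\omega(t)=\psi(y(t))-y(t)\cdot e(\omega)$. It has three properties:
\begin{equation}\label{eq:phase}
\Psi_\omega''\geq0,\qquad\tfrac12\leq-\partial_\omega\Psi_\omega'\leq2,\qquad|\Psi'_\omega(t)|\gtrsim|y(t)-y_\omega| .
\end{equation}
The first holds because $\psi$ is convex, $z''<0$ and $(\nabla\psi-e(\omega))\cdot X<0$. The second holds because $-\partial_\omega\Psi'_\omega=\dot y\cdot e'(\omega)$. For the third, \eqref{eq:gap} and the convexity of $\psi$ give
\[
\frac\alpha6|y-y_\omega|^2\leq(\nabla\psi(y)-e(\omega))\cdot(y-y_\omega).
\]
The normal components at $y$ of the two factors on the right have opposite signs. So the right-hand side is at most $|\Psi_\omega'(t)|\,|y-y_\omega|$.

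\emph{Decomposition.} Let $\ell=1/(k\sigma_1)$ and $d=(\sigma_1\delta')^{1/2}$, so that $\ell\leq\sigma_1\leq d$. By a partition of unity we write $g=\sum g_n$, with $g_n$ supported in $Q_n=[(n-1)\ell,(n+1)\ell]\cap[t_1,t_2]$. The numbers $\mu_n=\Vert g_n\Vert+\ell\Vert g_n'\Vert$ satisfy $\sum\mu_n^2\lesssim M^2$. Let $b_n$ be the corresponding integrals \eqref{eq:b}.

We group the indices in blocks $\mathcal B$ of $\lceil d/\ell\rceil$ consecutive integers. For each block, consider the set of $\omega\in I^\sharp$ such that $y_\omega$ is within $d$ of $\bigcup_{n\in\mathcal B}y(Q_n)$. Let $\xi_{\mathcal B}$ be a cut-off at scale $d$, equal to one on this set and supported in its $d$-neighborhood. Since $y_\omega$ is Lipschitz, the supports of the $\xi_{\mathcal B}$ have bounded overlap in $I^\sharp$. We write $b=b^{\rm near}+b^{\rm far}$, where
\[
b^{\rm near}=\sum_{\mathcal B}\xi_{\mathcal B}\sum_{n\in\mathcal B}b_n,\qquad b^{\rm far}=\sum_nv_n,\qquad v_n=(1-\xi_{\mathcal B})b_n\ \text{ for }n\in\mathcal B .
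\]

\emph{The near part.} Differentiating $e^{ikF^\sharp}b_n$ brings down the factor $ik(y_\omega-y(t))\cdot e'(\omega)$. We write $y_\omega-y(t)=(y_\omega-y_{\mathcal B})+(y_{\mathcal B}-y(t))$, with $y_{\mathcal B}$ a fixed point of the block. Both terms are $O(d)$ on the supports. The derivatives of the cut-offs cost $1/d+1/\gamma\lesssim kd$. By the adjoint of \eqref{eq:trace} and the bounded overlap,
\begin{equation}\label{eq:near}
\Vert\partial_\omega(e^{ikF^\sharp}\chi^\sharp b^{\rm near})\Vert\lesssim\gamma^{-C}kd\,M .
\end{equation}

\emph{The far part.} Let $d_n(\omega)=\min_{Q_n}|\Psi_\omega'|$. By \eqref{eq:phase}, we have $d_n\gtrsim d$ on the support of $v_n$, and $\{s\leq d_n\leq2s\}$ has measure $O(s)$ for all $s>0$. Van der Corput's lemma gives
\[
|b_n|\lesssim\frac{k^{1/2}\Vert g_n'\Vert_{L^1}}{k\,d_n}\lesssim\frac{\sigma_1^{1/2}\mu_n}{d_n},\qquad\text{hence}\qquad\Vert v_n\Vert^2\lesssim\frac{\sigma_1}d\,\mu_n^2 .
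\]
On the other hand, pick $y_n\in y(Q_n)$. By the adjoint of \eqref{eq:trace}, the $j$-th derivative of $e^{iky_n\cdot e(\omega)}v_n$ has norm $\lesssim\gamma^{-C}(k\ell)^j\mu_n$ for $j\leq2$. If $|n-n'|\geq3$, the first derivative of $(y_n-y_{n'})\cdot e(\omega)$ is comparable to $|n-n'|\ell$ in modulus, and the higher ones are $O(|n-n'|\ell)$. Integrating by parts twice, we get
\[
|\langle v_n,v_{n'}\rangle|\lesssim\gamma^{-C}\min\big(\sigma_1/d,\ |n-n'|^{-2}\big)\mu_n\mu_{n'} .
\]
Therefore $\Vert b^{\rm far}\Vert\lesssim\gamma^{-C}(\sigma_1/d)^{1/4}M$. With \eqref{eq:near}, the quantity to be estimated is $\lesssim\gamma^{-C}\big(d/\delta'+(\sigma_1/d)^{1/4}\big)M$, which proves the lemma.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:one}}

We cut $\Gamma$ into $O(1/\tau)$ arcs $\Gamma_i$ on which $\nu$ turns by at most $\tau$. Their length is at most $\tau$. On $\Gamma_i$, let
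\[
\varphi_i=\min\big(1,\ k\sigma_1\dist(\cdot,\partial\Gamma_i)\big)\,\Hg f,
\]
where the distance is measured along the arc. By Lemma \ref{lem:inc} and Sobolev's inequality, $|\Hg f|^2\lesssim\gamma^{-C}k\sigma$ on $\Gamma$. Hence
\[
\Big\Vert\one_\Gamma\Hg f-\sum_i\varphi_i\Big\Vert^2\lesssim\gamma^{-C}\frac{\sigma}{\tau\sigma_1}=\gamma^{-C}\tau .
\]

Let $X_i$ be the specular reflection of $\nabla\psi$ at a point of $\Gamma_i$. On $\Gamma_i$ we have $X_i\cdot\nu\geq\gamma/2$, and the tangential derivative of $\psi-X_i\cdot y$ is $O(\tau)$. By Lemma \ref{lem:inc}, the data $\varphi_i$ thus satisfy the assumptions of Lemmas \ref{lem:flat} and \ref{lem:reg}, with constants $M=M^{(i)}$ such that $\sum(M^{(i)})^2\lesssim\gamma^{-C}$. In particular $\sum M^{(i)}\lesssim\gamma^{-C}\tau^{-1/2}$. These two lemmas and Lemma \ref{lem:shadow} give
\[
\Vert\Pi_{\geq\delta'}e^{ikF^\sharp}\chi^\sharp Tf\Vert\lesssim\gamma^{1/2}+\gamma^{-C}\tau^{1/2}+\gamma^{-C}\tau^{-1/2}(\varepsilon/\tau^2)^{1/8}\lesssim\gamma^{1/2}.
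\]
This is \eqref{eq:goal}, and Proposition \ref{prop:one} is proved.\qed

\section{Proof of the main result}

We now prove Proposition \ref{prop:word}. We fix an itinerary, with legs numbered from $0$ to $n$.

\subsection*{Two families of wavefronts}

Let $F_0=0$, and let $F_{m+1}=F_m^\sharp$ be the wavefront reflected by $K_{j_{m+1}}$, from the $m$-th leg to the next one. We do the same along the reversed itinerary, starting from the zero wavefront on the last leg. After the change of variable $\theta\mapsto\theta+\pi$, this gives wavefronts $G_n=0,G_{n-1},\dots,G_0$. Let $\mathcal D_m$ equal $D_m\cos(\theta-\theta_m)$ for $|\theta-\theta_m|\leq\alpha/4$, extended to a $C^2$ function on $\R$ with constant second derivative on each side.

On $L^2(\R)$ we define the self-adjoint operators
\begin{align*}
A_m&=k^{-1/2}\,e^{-ikF_m}(-i\partial_\theta)e^{ikF_m},\\
B_m&=k^{-1/2}\,e^{-ik(\mathcal D_m-G_m)}(-i\partial_\theta)e^{ik(\mathcal D_m-G_m)}.
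\end{align*}
They measure, in units of $k^{-1/2}$, the distances to two curves which play the role of the unstable and stable manifolds.

Let $c\leq1/2$ be an exponent for which \eqref{eq:one} holds, and let $s=c/2$. By Proposition \ref{prop:one}, $M_m$ maps the spectral subspace $\{\langle A_m/D_m\rangle\sim2^i\}$ to $\{\langle A_{m+1}\rangle\sim2^j\}$ with norm $\lesssim\min(1,2^{c(i-j)})$. Schur's test, and the first statement of the proposition, give
\begin{equation}\label{eq:U}
\Vert\langle A_{m+1}\rangle^sM_m\langle A_m/D_m\rangle^{-s}\Vert\lesssim1,\qquad\Vert\langle A_{m+1}\rangle^sM_m\Vert\lesssim k^{1/2}.
\end{equation}
Next, conjugating $M_m$ by the unitary factors in the definitions of $B_{m+1}$ and $B_m$ gives
\[
e^{-ikG_{m+1}}E_{m+1}\chi_{m+1}T_{j_{m+1}}\chi_me^{ikG_m}.
\]
Since the transpose of $T$ is $JTJ$, the transpose of this operator is, up to conjugation by $J$, the operator $\mathcal S$ of the reversed reflection. Hence
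\begin{equation}\label{eq:S}
\Vert\langle B_{m+1}/D_{m+1}\rangle^{-s}M_m\langle B_m\rangle^{s}\Vert\lesssim1,\qquad\Vert M_m\langle B_m\rangle^s\Vert\lesssim k^{1/2}.
\end{equation}

\subsection*{The anisotropic spaces}

For a positive operator $Y$, let $H(Y)$ be the Hilbert space with norm $\Vert Yf\Vert$. To the beginning and to the end of the $m$-th leg we attach the complex interpolation spaces (see \cite{BL76})
\begin{align*}
\mathcal X_m&=\big[H(\langle A_m\rangle^s),\ H(\langle B_m/D_m\rangle^{-s})\big]_{1/2},\\
\mathcal Y_m&=\big[H(\langle A_m/D_m\rangle^s),\ H(\langle B_m\rangle^{-s})\big]_{1/2}.
\end{align*}
In each couple the first space embeds in $L^2$, which embeds in the second one. By \eqref{eq:U} and \eqref{eq:S},
\begin{equation}\label{eq:refl}
\Vert M_m\Vert_{\mathcal Y_m\to\mathcal X_{m+1}}\lesssim1,\qquad\Vert M_m\Vert_{L^2\to\mathcal X_{m+1}}+\Vert M_m\Vert_{\mathcal Y_m\to L^2}\lesssim k^{1/2}.
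\end{equation}
The reflections are thus bounded, and the gain takes place along the legs.

\begin{lem}\label{lem:leg}
The identity maps $\mathcal X_m$ to $\mathcal Y_m$ with norm $\lesssim D_m^{-s/8}$.
\end{lem}

\begin{proof}
We drop the index $m$. After conjugation by $e^{ikF}$, we have
\[
A=-ik^{-1/2}\partial_\theta,\qquad B=e^{-ik\Theta}Ae^{ik\Theta}=A+k^{1/2}\Theta',\qquad\Theta=\mathcal D-F-G,
\]
and $-2D\leq\Theta''\leq-D/2$ on $\R$. Let $\Pi=\eta(D^{-1/4}A)$, where $\eta\in C_c^\infty(\R)$ equals one on $[-1,1]$. It is the convolution with a kernel of width $k^{-1/2}D^{-1/4}$, so that $\Vert[B,\Pi]\Vert\lesssim D$. By duality and interpolation, $\Pi$ is uniformly bounded on $H(\langle B/D\rangle^t)$ for $|t|\leq1$.

The operator $1-\Pi$ has norm $\lesssim D^{-s/4}$ from $H(\langle A\rangle^s)$ to $H(\langle A/D\rangle^s)$. It is uniformly bounded from $H(\langle B/D\rangle^{-s})$ to $H(\langle B\rangle^{-s})$. So it has norm $\lesssim D^{-s/8}$ from $\mathcal X$ to $\mathcal Y$.

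The operator $\Pi$ is uniformly bounded from $H(\langle A\rangle^s)$ to $H(\langle A/D\rangle^s)$. To conclude in the same way, we show that
\begin{equation}\label{eq:up}
\Vert\langle B\rangle^{-s}\Pi\langle B/D\rangle^s\Vert\lesssim D^{-s/4}.
\end{equation}
On $\{|B|>D^{1/2}\}$ we have $\langle B\rangle^{-s}\lesssim D^{-s/2}\langle B/D\rangle^{-s}$, so this part contributes $O(D^{-s/2})$. Let $\Pi'=\one_{|B|\leq D^{1/2}}$. By van der Corput's lemma, the Fourier transform of $e^{ik\Theta}$ is $O((kD)^{-1/2})$. The operator $\Pi'\Pi$ involves two frequency intervals, of lengths $O(k^{1/2}D^{1/2})$ and $O(k^{1/2}D^{1/4})$, so its Hilbert--Schmidt norm is
\[
\lesssim(kD)^{-1/2}(kD^{3/4})^{1/2}=D^{-1/8}.
\]
We also have $\Vert\Pi'\Pi\langle B/D\rangle\Vert\lesssim1$. By interpolation, $\Vert\Pi'\Pi\langle B/D\rangle^s\Vert\lesssim D^{-(1-s)/8}$. Since $s\leq1/4$, \eqref{eq:up} follows.
\end{proof}

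\subsection*{Conclusion}

We factor $M_{n-1}\cdots M_0$ as
\[
L^2\xrightarrow{M_0}\mathcal X_1\hookrightarrow\mathcal Y_1\xrightarrow{M_1}\mathcal X_2\hookrightarrow\cdots\hookrightarrow\mathcal Y_{n-1}\xrightarrow{M_{n-1}}L^2 .
\]
By \eqref{eq:refl} and Lemma \ref{lem:leg}, its norm is at most $Ck(CD^{-s/8})^{n-1}$. This is Proposition \ref{prop:word}, with $\beta=s/8$. By the third section, Theorem \ref{th} follows.\qed

\section{The Schr\"odinger and wave equations}

The smoothing estimate of \cite{Bur04} extends to our setting, with the same logarithmic loss as for smooth obstacles.

\begin{cor}
Let $\Omega$ be as in Theorem \ref{th}, let $\zeta\in C_c^\infty(\R^2)$ and $0<h\leq1/2$. If $u_0=\one_{[1,4]}(-h^2\Delta_D)u_0$, then
\begin{gather*}
\Vert\zeta e^{it\Delta_D}u_0\Vert_{L^2(\R,L^2(\Omega))}\leq C(h|\log h|)^{1/2}\Vert u_0\Vert,\\
\Vert\zeta e^{it\sqrt{-\Delta_D}}u_0\Vert_{L^2(\R,L^2(\Omega))}\leq C|\log h|^{1/2}\Vert u_0\Vert .
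\end{gather*}
\end{cor}

\begin{proof}
We may assume $\zeta$ real. By Stone's formula and \eqref{eq:log}, the spectral measure of $-\Delta_D$, multiplied by $\zeta$ on both sides, has a density of norm $O(h|\log h|)$ on $[h^{-2},4h^{-2}]$. For $\sqrt{-\Delta_D}$, the corresponding density is $O(|\log h|)$ on $[h^{-1},2h^{-1}]$. By Kato's theorem \cite{Kat66}, a bound $M$ on this density implies the bound $(2\pi M)^{1/2}\Vert u_0\Vert$ for the $L^2(\R,L^2)$ norm of the truncated flow.
\end{proof}

\end{document}
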